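\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\Qcl}{Q_{\rm cl}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\step}[2]{\par\medskip\noindent{\bf Step #1:} {\it #2}\par\smallskip}

\begin{document}

\title[The imaginary unit of a local quaternionic theory]{The imaginary unit of a local quaternionic quantum theory}
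\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{47S10, 81T05, 46L60, 81P10}

\begin{abstract}
We prove that a quantum field theory on a real or quaternionic Hilbert space is a complex theory as soon as the $S$-spectrum of its squared mass is bounded below. More precisely, for a translation covariant local net in spacetime dimension at least three whose commutators do not die out at spacelike infinity, the operator $J$ in the polar decomposition of the anti self-adjoint Hamiltonian commutes with all observables. In a primary system $J$ even belongs to the algebra of a bounded region. For primary localizable systems we determine the only alternative: two opposite wedges are never noncommutative at the same time, as happens for a single Dirac particle. In particular, every such system which violates a Bell inequality is complex. The conjectured equivalence of quaternionic and complex quantum theory was previously known for elementary systems. Examples show that our hypotheses on the mass, on the dimension and on the behaviour at infinity cannot be dropped.
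\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Alpay, Colombo and Kimsey \cite{ACK} established the spectral theorem, based on the $S$-spectrum, for unbounded normal operators on a quaternionic Hilbert space. A main motivation was the anti self-adjoint Hamiltonian $T$ of a quaternionic quantum system, for which the theorem gives
$$T=J|T|$$
with $J$ anti self-adjoint and unitary. In this paper we ask whether $J$ commutes with all the observables of the system, and we answer the question for local relativistic systems.

The answer decides whether quaternionic quantum theory is a new theory. If $J$ commutes with the observables, then it plays the part of $i$, and the system is a complex one in a different notation. The analysis of Birkhoff and von Neumann \cite{BvN} allows real, complex and quaternionic scalars. Stueckelberg \cite{St} argued that a real theory needs such a $J$, while Finkelstein, Jauch, Schiminovich and Speiser \cite{FJSS} and Adler \cite{Adler} developed quaternionic quantum mechanics and field theory as a possible source of new physics. The strongest rigorous results known to us are those of Moretti and Oppio \cite{MO1, MO2}; see also Gantner \cite{Gantner}. They obtain $J$ for \emph{elementary} systems with nonnegative squared mass, where the Poincar\'e group acts irreducibly and generates the observables. Gantner conjectured that every quaternionic quantum system is the quaternionification of a complex one. In a field theory the Poincar\'e group acts reducibly and the local observables change the mass, so the methods of these papers do not apply.

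Our strategy is to use locality in place of irreducibility. An operation performed far away adds its energy-momentum transfer to that of any given state. If both signs of the energy could be added in this way, the squared mass would take arbitrarily negative values. The sign of the energy can therefore be measured at spacelike infinity, and hence it commutes with every local observable.

It is worth explaining why the conclusion is not automatic. Over $\RR$ and $\HH$ the energy-momentum spectrum is symmetric under $p\mapsto -p$, so positivity of the energy cannot be postulated. What can be postulated is a lower bound on the squared mass $M^2$. But even $M^2>0$ does not prevent a local observable from connecting the two halves of the spectrum: the position of a Dirac particle does exactly this. We shall see that, among localizable systems, this one-particle behaviour is the only obstruction.

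We now describe the main results. A \emph{local system} is a translation covariant net $O\mapsto\fM(O)$ of real von Neumann algebras on a real or quaternionic Hilbert space, indexed by the double cones of Minkowski space of dimension $d\geq3$, such that spacelike separated algebras commute. Precise definitions are in Section \ref{sec:prelim}. Suppose that $\sigma_S(M^2)$ is bounded below.
\begin{enumerate}
\item[(A)] If there is no nonzero vector on which all commutators of smooth local operators die out at spacelike infinity, then there is a unique $J$ which commutes with the observables and makes the energy positive in every frame (Theorem \ref{thm:exist}). Neither a vacuum nor Lorentz covariance is assumed. For a primary Poincar\'e covariant system the lower bound can be replaced by the assumption that $\sigma_S(M^2)$ omits a single real number (Theorem \ref{thm:gap}).
\item[(B)] This $J$ is local. If $A,B\in\fM(O_0)$ and $\overline{O_0}\subset O$, then $J[A,B]\in\fM(O)$. In a primary system $J$ itself belongs to $\fM(O)$ as soon as $\fM(O_0)$ is noncommutative (Theorem \ref{thm:local}). The local algebras are then complex algebras, and the theory is complex in every representation.
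\item[(C)] A primary, localizable, noncommutative system either has such a $J$, or satisfies
$$[A_1,A_2]\,[B_1,B_2]=0$$
whenever $A_1,A_2$ are localized in a wedge and $B_1,B_2$ in the opposite wedge (Theorem \ref{thm:main}). In particular, if it violates a Bell inequality, then it is complex.
\end{enumerate}
Here \emph{localizable} means that each wedge algebra has a translation invariant normal state. This holds in vacuum sectors and in the charged sectors usually considered, apart from those with long range fields. Thus Gantner's conjecture is true for stable local field theories. We also construct irreducible local Poincar\'e covariant systems for which it is false: one has $M^2=m^2I$ and falls under the second case of (C), and the other has $\sigma_S(M^2)=\RR$.

We close with some remarks on earlier work. Several of our tools come from complex algebraic quantum field theory \cite{Haag}, where positivity of the energy is an axiom. States at spacelike infinity go back to \cite{BHS, BF}. The additivity of the spectrum, and its Lorentz invariance as a consequence of locality, are treated in \cite{BB, BoBook}; we obtain the latter from Borchers' theorem \cite{Bo92}. The analytic continuation in Section \ref{sec:local} is modelled on \cite{Bo67}, and Lemma \ref{lem:mass} is in the spirit of the Jost--Lehmann--Dyson method \cite{BoBook}. That causal localization of a particle needs both signs of the energy, and is realized by the Dirac equation, is well known \cite{Heg, Cas}; result (C) goes in the converse direction. The real formulation of field theory in \cite{AV} starts from a given $J$, whereas we derive it. Since the systems of \cite{MO1, MO2} carry no local net, those theorems and ours do not imply each other.

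The paper is arranged as follows. Section \ref{sec:prelim} contains the definitions and the known results that we use. In Section \ref{sec:infinity} we study states at spacelike infinity. In Sections \ref{sec:exist}, \ref{sec:local} and \ref{sec:alt} we prove (A), (B) and (C), respectively. The examples are in Section \ref{sec:examples}.

\section{Preliminaries}
\label{sec:prelim}

Let $\KK$ be $\RR$ or $\HH$, let $\cH\neq\{0\}$ be a right Hilbert space over $\KK$, and let $\cB(\cH)$ be the real algebra of bounded right linear operators. A \emph{von Neumann algebra} on $\cH$ is a weakly closed real $*$-subalgebra of $\cB(\cH)$ containing $I$. The $S$-spectrum $\sigma_S(T)$ consists of the $s\in\HH$ for which $T^2-2{\rm Re}(s)T+|s|^2I$ has no bounded inverse.

Except in Theorem \ref{thm:fock}(ii), we assume that $d\geq 3$. On $\RR^d$ we put $x\cdot y=x_0y_0-\vec x\cdot\vec y$, $x^2=x\cdot x$ and
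$$V_\pm=\{x: x^2\geq0,\ \pm x_0\geq0\}.$$
A vector is \emph{spacelike} if $x^2<0$, and $x$ \emph{tends to spacelike infinity} if $|\vec x|-|x_0|\to\infty$. Lorentz transformations are always proper and orthochronous. A \emph{double cone} is a nonempty set $(a+{\rm int}\,V_+)\cap(b+{\rm int}\,V_-)$. A \emph{wedge} $W$ is a Poincar\'e image of $W_R=\{x:x_1>|x_0|\}$, and the \emph{opposite wedge} $W'$ is the corresponding image of $-W_R$. Every compact subset of $W$ lies in a double cone whose closure is in $W$.

\begin{defn}
A \emph{local system} on $\cH$ consists of a strongly continuous unitary representation $U:\RR^d\to\cB(\cH)$ and a von Neumann algebra $\fM(O)$ for each double cone $O$, such that:
\begin{enumerate}
\item[(i)] $\fM(O_1)\subseteq\fM(O_2)$ if $O_1\subseteq O_2$.
\item[(ii)] $\fM(O_1)$ and $\fM(O_2)$ commute if $O_1-O_2$ consists of spacelike vectors.
\item[(iii)] $\alpha_x(\fM(O))=\fM(O+x)$, where $\alpha_x(A)=U(x)AU(x)^*$.
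\end{enumerate}
We write $\fM$ for the von Neumann algebra generated by all the $\fM(O)$, and $\fM(W)$ for the one generated by the $\fM(O)$ with $\overline O\subset W$.
\end{defn}

\begin{defn}
A local system is called:
\begin{enumerate}
\item[(i)] \emph{primary} if the centre of $\fM$ contains no projection other than $0$ and $I$;
\item[(ii)] \emph{Poincar\'e covariant} if $U$ extends to a strongly continuous unitary representation of the universal cover of the connected Poincar\'e group which moves the algebras $\fM(O)$ as it moves the double cones;
\item[(iii)] \emph{localizable} if for each wedge $W$ there are vectors $\xi_n$ with $\sum\|\xi_n\|^2=1$ such that $\varphi(A)=\sum{\rm Re}\langle A\xi_n,\xi_n\rangle$ satisfies $\varphi\circ\alpha_x=\varphi$ on $\fM(W)$ whenever $W+x\subseteq W$.
\end{enumerate}
\end{defn}

An irreducible system is primary. A system is localizable if it has a $U$-invariant unit vector, and more generally if it is unitarily equivalent to such a system on each wedge, as are the sectors considered in \cite{BF}.

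Most computations will take place in the complexification $\cH_\CC$ of the real Hilbert space $(\cH,{\rm Re}\langle\cdot,\cdot\rangle)$. Let $\kappa$ be its conjugation. We identify the real linear operators on $\cH$ with the operators on $\cH_\CC$ which commute with $\kappa$. If $\mathfrak N$ is a von Neumann algebra on $\cH$, then $\mathfrak N_\CC=\mathfrak N+i\mathfrak N$ is a complex von Neumann algebra, and $\mathfrak N$ is the set of its elements which commute with $\kappa$. In particular, such elements are automatically right linear. By Stone's theorem,
$$U(x)=\int_{\RR^d}e^{ip\cdot x}\,dE(p),\qquad \kappa E(\Delta)\kappa=E(-\Delta).$$
Let $T_x$ be the anti self-adjoint generator of $t\mapsto U(tx)$ on $\cH$, and write $T_0,\dots,T_{d-1}$ for the generators along the coordinate axes. The \emph{squared mass} $M^2$ is the closure of $-T_0^2+T_1^2+\dots+T_{d-1}^2$. Its complexification is $\int p^2\,dE(p)$, so
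\begin{equation}
\label{eq:mass}
\sigma_S(M^2)=\overline{\{p^2:p\in\supp E\}}.
\end{equation}
We say that $M^2$ is \emph{bounded below} if $\sigma_S(M^2)\subseteq[-c,\infty)$ for some $c\geq0$.

\begin{defn}
An \emph{imaginary unit} of a local system is an anti self-adjoint and unitary $J\in\cB(\cH)$ which commutes with $\fM$ and $U$ and satisfies $T_x=J|T_x|$ for all $x\in V_+$.
\end{defn}

In terms of the projections $Q_\pm=\frac12(I\mp iJ)$ on $\cH_\CC$, the last condition says that $Q_\pm\leq E(V_\pm)$.

\begin{rem}
\label{rem:complex}
If $\KK=\RR$, then $J$ makes $\cH$ a complex Hilbert space. If $\KK=\HH$ and $j\in\HH$ satisfies $j^2=-1$, then $\cH_j=\{\psi:J\psi=\psi j\}$ is a complex Hilbert space, and restriction to $\cH_j$ is an isomorphism from the commutant of $J$ in $\cB(\cH)$ onto $\cB(\cH_j)$; see \cite{GMP, Gantner}. In both cases an imaginary unit turns the system into one on a complex Hilbert space with energy-momentum spectrum in $V_+$.
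\end{rem}

An operator is \emph{local} if it lies in some $\fM_\CC(O)$, and \emph{smooth} if $x\mapsto\alpha_x(A)$ is infinitely differentiable in norm. Let $\fA_0$ be the $*$-algebra of smooth local operators and $\fA$ its norm closure. Let $\fA_0(W)$ be the $*$-algebra of smooth operators which lie in some $\fM_\CC(O)$ with $\overline O\subset W$. For a bounded operator $A$ and a Schwartz function $f$ we put
$$A(f)=\int f(x)\alpha_x(A)\,dx,\qquad \hat f(k)=\int f(x)e^{ik\cdot x}\,dx .$$
Smearing with functions of small support shows that $\fA_0$ is weakly dense in $\fM_\CC$, that $\fA_0(W)$ is weakly dense in $\fM_\CC(W)$, and that $\fA$ contains every local operator with norm continuous orbit. We use the standard fact (see \cite[Section 3.2.3]{BR}) that, for $K$ compact and $\Delta$ closed,
\begin{equation}
\label{eq:transfer}
\supp\hat f\subseteq K\quad\Longrightarrow\quad A(f)\Ran E(\Delta)\subseteq\Ran E(\Delta+K).
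\end{equation}

\begin{defn}
Let $\Qcl$ be the projection onto the closed subspace of all $\psi\in\cH_\CC$ such that, for all $A,B\in\fA_0$,
$$\|\alpha_x([A,B])\psi\|\to0\quad\text{as $x$ tends to spacelike infinity.}$$
The system is \emph{noncommutative at infinity} if $\Qcl=0$. For a wedge $W$, let $N(W)$ be the projection onto the closed span of the ranges of the commutators $[A,B]$ with $A,B\in\fM_\CC(W)$.
\end{defn}

The identity $X[A,B]=[XA,B]-[X,B]A$ shows that $N(W)$ is a central projection of $\fM(W)$. The range of $I-N(W)$ is the common kernel of the commutators, and by weak density it suffices to take $A,B\in\fA_0(W)$. Clearly $N(W)$ increases with $W$, and $\alpha_x(N(W))=N(W+x)$.

\begin{lem}
\label{lem:Qcl}
The projection $\Qcl$ lies in the centre of $\fM$ and commutes with $U$. Moreover:
\begin{enumerate}
\item[(i)] If $\fA$ contains two anticommuting unitaries, then $\Qcl=0$.
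\item[(ii)] If the $U$-invariant vectors are cyclic for $\fM$, then $\fM\Qcl$ is commutative.
\end{enumerate}
\end{lem}

\begin{proof}
The range of $\Qcl$ is invariant under $\kappa$, under $U$, under the commutant of $\fM_\CC$ and, by locality, under every local operator. This proves the first assertion. The limit defining $\Qcl$ extends to $A,B\in\fA$, and the commutator of two anticommuting unitaries is twice a unitary. This gives (i).

For (ii), let $\Omega\in\Ran\Qcl$ be $U$-invariant and let $A,B,X\in\fA_0$. The norm of $\alpha_x([A,B])\Omega$ does not depend on $x$, so $[A,B]\Omega=0$. Hence $[A,B]X\Omega=[A,BX]\Omega-B[A,X]\Omega=0$. The vectors $X\Omega$ are total in $\Ran\Qcl$.
\end{proof}

\begin{lem}
\label{lem:bounded}
Let $y$ be spacelike, let $r\geq0$, and let $\cL$ be a subspace of the range of $\Pi=E(\{p:|p\cdot y|\leq r\})$. If $A$ and $B$ are local and $\cL$ is invariant under $B$ and under $\alpha_{ty}(A)$ for all $t\in\RR$, then $[A,B]$ vanishes on $\cL$.
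\end{lem}

\begin{proof}
On $\cL$ the operator $\alpha_{ty}(A)$ agrees with $\Pi\alpha_{ty}(A)\Pi$, which is an entire function of $t$. So $t\mapsto[\alpha_{ty}(A),B]\psi$ is real analytic for $\psi\in\cL$. By locality it vanishes for large $t$, and hence at $t=0$.
\end{proof}

Two further known results will be needed.

\begin{thm}[see Theorem 2-17 in \cite{SW}]
\label{thm:tube}
Let $F$ be continuous on $\RR^d+iV_+$ {\rm(}or on $\RR^d+iV_-${\rm)} and holomorphic in the interior. If $F$ vanishes on a nonempty open subset of $\RR^d$, then $F=0$.
\end{thm}

\begin{thm}[Borchers \cite{Bo92}; see also \cite{Florig}]
\label{thm:borchers}
Let $\cN$ be a complex von Neumann algebra with a cyclic and separating vector $\Omega$ and modular operator $D$. Let $V(t)=e^{itH}$, where $H\geq0$ and $H\Omega=0$. If $V(t)\cN V(t)^*\subseteq\cN$ for $\pm t\geq0$, then
$$D^{is}V(t)D^{-is}=V(e^{\mp2\pi s}t),\qquad s,t\in\RR.$$
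\end{thm}

\section{States at spacelike infinity}
\label{sec:infinity}

Let $\fZ$ be the centre of $\fM_\CC$. Fix a sequence $x_n$ which tends to spacelike infinity and a free ultrafilter on $\mathbb N$, and let
\begin{equation}
\label{eq:Phi}
\Phi(A)=\lim_n\alpha_{x_n}(A),\qquad A\in\fA,
\end{equation}
be the weak limit along the ultrafilter. The map $\Phi$ is linear, positive and unital, and by locality it takes values in $\fZ$. Fix also a character $\zeta$ of $\fZ$. Then $\omega=\zeta\circ\Phi$ is a state on $\fA$. We denote its GNS representation by $\pi$ and its cyclic vector by $\Omega$.

\begin{defn}
An operator $B$ has \emph{transfer in} a compact set $K$ if $B=A(f)$ with $A\in\fA$ and $\supp\hat f\subseteq K$. We let $G(\omega)$ be the set of all $k\in\RR^d$ such that, for every closed ball $K$ centred at $k$, there is a $B$ with transfer in $K$ and $\omega(B^*B)>0$.
\end{defn}

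The set $G(\omega)$ is closed, and a partition of unity shows that
\begin{equation}
\label{eq:vanish}
\pi(A(f))\Omega=0\quad\text{if $\supp\hat f$ is compact and disjoint from $G(\omega)$.}
\end{equation}

\begin{lem}
\label{lem:add}
Let $B_l$ have transfer in $K_l$ for $l=1,\dots,m$, and let $\Delta$ be compact. If
$$\Phi(B_1^*B_1)\cdots\Phi(B_m^*B_m)E(\Delta)\neq0,$$
then $E(\Delta+K_1+\dots+K_m)\neq0$.
\end{lem}

\begin{proof}
Let $z\in\fZ$ be the product of the first $m-1$ factors, and choose $\psi\in\Ran E(\Delta)$ with $\Phi(B_m^*B_m)z\psi\neq0$. By \eqref{eq:Phi} there is an $x$ with
$$0\neq\alpha_x(B_m)z\psi=z\,\alpha_x(B_m)\psi.$$
By \eqref{eq:transfer}, $zE(\Delta+K_m)\neq0$. The assertion follows by induction on $m$.
\end{proof}

\begin{lem}
\label{lem:line}
If $G(\omega)$ is contained in a line through the origin, then $\pi([A,B])\Omega=0$ for all $A,B\in\fA_0$.
\end{lem}

\begin{proof}
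The vectors orthogonal to the line form a subspace of dimension $d-1\geq2$, which contains a spacelike vector $y$. Let $X=X_1(g)$, where $X_1\in\fA$ and $\hat g$ has compact support. Let $h$ be a Schwartz function on $\RR$ whose Fourier transform vanishes near $0$. Then
$$\int h(t)\alpha_{ty}(X)\,dt=X_1(f),\qquad \hat f(k)=\hat h(k\cdot y)\hat g(k),$$
and $\pi(X_1(f))\Omega=0$ by \eqref{eq:vanish}. So the bounded function $t\mapsto\pi(\alpha_{ty}(X))\Omega$ has Fourier transform supported at $0$, and is therefore constant. By density this holds for all $X\in\fA$.

Now choose $t$ so large that $\alpha_{ty}(B)$ commutes with $A$. Then
\begin{align*}
\pi(A)\pi(B)\Omega&=\pi(A)\pi(\alpha_{ty}(B))\Omega=\pi(\alpha_{ty}(B))\pi(A)\Omega\\
&=\pi(\alpha_{ty}(BA))\Omega=\pi(B)\pi(A)\Omega.\qedhere
\end{align*}
\end{proof}

\begin{thm}
\label{thm:cone}
Suppose that $M^2$ is bounded below and that $\omega(C^*C)>0$ for some commutator $C$ of two elements of $\fA_0$. Then $G(\omega)$ contains a nonzero vector, is contained in $V_+$ or in $V_-$, and is Lorentz invariant.
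\end{thm}

\begin{proof}
Write $G=G(\omega)$. We proceed in three steps.

\step{1}{Show that $G$ is contained in $V_+$ or in $V_-$.}

Suppose that a finite sum $k_1+\dots+k_m$ of elements of $G$, repetitions allowed, is spacelike. Choose balls $K_l$ centred at $k_l$ so small that the ball $K=K_1+\dots+K_m$ consists of spacelike vectors. Choose $B_l$ with transfer in $K_l$ and $\omega(B_l^*B_l)>0$. The positive operator $z=\prod_l\Phi(B_l^*B_l)$ is nonzero, since $\zeta(z)>0$. Hence $zE(\Delta)\neq0$ for some compact $\Delta$, and then $z^nE(\Delta)\neq0$ for all $n$. By Lemma \ref{lem:add}, $E(\Delta+nK)\neq0$ for all $n$. But the maximum of $p^2$ over $\Delta+nK$ tends to $-\infty$, which contradicts \eqref{eq:mass}.

Therefore the convex cone generated by $G$ lies in $V_+\cup V_-$. If it contains nonzero vectors $k\in V_+$ and $k'\in V_-$, then the point of the segment $[k,k']$ with time component $0$ must be the origin, so $k$ and $k'$ are collinear. In that case the whole cone lies in a line. By Lemma \ref{lem:line}, $G$ does not lie in a line. So $G$ contains a nonzero vector and lies in $V_+$ or in $V_-$. The two cases are symmetric, and we assume that $G\subseteq V_+$.

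\step{2}{Show that $\omega$ is translation invariant, with spectrum $G$.}

Apply \eqref{eq:vanish} to $A$ and to $A^*$. It follows that the bounded function $x\mapsto\omega(\alpha_x(A))$ has Fourier transform supported in $G\cap(-G)\subseteq\{0\}$, so it is constant. Hence $U_\omega(x)\pi(A)\Omega=\pi(\alpha_x(A))\Omega$ defines a strongly continuous unitary representation. If $E_\omega$ is its spectral measure, then $\pi(A(f))\Omega=\int\hat f\,dE_\omega\,\pi(A)\Omega$. Thus $\supp E_\omega=G$.

\step{3}{Show that $G$ is Lorentz invariant.}

Let $\cN=\pi(\fA_0(W_R))''$. If $\xi$ is orthogonal to $\cN\Omega$ and $A\in\fA_0$, then $\langle U_\omega(x)\pi(A)\Omega,\xi\rangle$ vanishes for $x$ in an open set. Since $G\subseteq V_+$, it vanishes identically by Theorem \ref{thm:tube}, and so $\xi=0$. Thus $\Omega$ is cyclic for $\cN$. The same holds for the opposite wedge, so by locality $\Omega$ is also separating for $\cN$. Let $D$ be the modular operator, and put
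\begin{equation}
\label{eq:null}
n_1=(1,1,0,\dots,0),\qquad n_2=(-1,1,0,\dots,0).
\end{equation}
For $t\geq0$ the translations by $tn_1$ and $tn_2$ map $W_R$ into itself. The groups $U_\omega(tn_1)$ and $U_\omega(-tn_2)$ have positive generators. By Theorem \ref{thm:borchers}, conjugation by $D^{is}$ replaces $n_1$ with $e^{-2\pi s}n_1$ and $n_2$ with $e^{2\pi s}n_2$. Translations along the remaining coordinates preserve $\cN$ and $\Omega$, so they commute with $D$. Hence $D^{is}U_\omega(x)D^{-is}=U_\omega(\Lambda_sx)$, where $\Lambda_s$ runs through the boosts in the $x_1$-direction, and $G$ is invariant under these boosts. The same argument applies to the rotated wedges, and boosts generate the Lorentz group.
\end{proof}

\section{The existence theorem for the imaginary unit}
\label{sec:exist}

We begin with an elementary property of Minkowski space.

\begin{lem}
\label{lem:geom}
If $k\in V_+\setminus\{0\}$ and $q\notin V_+$, then $(q+\Lambda k)^2$ is unbounded below as $\Lambda$ runs through the Lorentz group.
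\end{lem}

\begin{proof}
The cone $V_+$ is self-dual and is generated by its null vectors, so there is a null vector $n\in V_+$ with $q\cdot n<0$. A rotation followed by large boosts gives $\Lambda_m$ and $t_m\to\infty$ with $\Lambda_mk/t_m\to n$. Then $(q+\Lambda_mk)^2=q^2+k^2+2q\cdot\Lambda_mk\to-\infty$.
\end{proof}

\begin{thm}
\label{thm:exist}
Let a local system on a real or quaternionic Hilbert space be noncommutative at infinity, and suppose that $M^2$ is bounded below. Then the system has a unique imaginary unit $J$. It belongs to the centre of $\fM$, and $M^2\geq0$.
\end{thm}

\begin{proof}
For a compact set $\Delta$, let $Z(\Delta)$ be the smallest projection in $\fZ$ which dominates $E(\Delta)$. Since $\alpha_x$ preserves $\fZ$ and fixes $E(\Delta)$, it fixes $Z(\Delta)$. Put
$$Q_\pm=I-\sup\{Z(\Delta):\Delta\text{ compact},\ \Delta\cap V_\pm=\emptyset\}.$$
These projections lie in $\fZ$, commute with $U$, and satisfy $Q_\pm\leq E(V_\pm)$ and $\kappa Q_+\kappa=Q_-$.

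\step{1}{Show that $(I-Q_+)(I-Q_-)=0$.}

Suppose not. Then there are compact sets $\Delta_+$ and $\Delta_-$, disjoint from $V_+$ and $V_-$ respectively, with $R=Z(\Delta_+)Z(\Delta_-)\neq0$. Take $0\neq\psi\in\Ran R$. Since $\Qcl=0$, there are a commutator $C$ of elements of $\fA_0$ and a sequence $x_n$ tending to spacelike infinity with $\inf_n\|\alpha_{x_n}(C)\psi\|>0$. Define $\Phi$ by \eqref{eq:Phi}. Then $R\,\Phi(C^*C)$ is a nonzero positive element of $\fZ$, so some character $\zeta$ does not vanish on it. For $\omega=\zeta\circ\Phi$ we have
$$\zeta(Z(\Delta_+))=\zeta(Z(\Delta_-))=1,\qquad\omega(C^*C)>0.$$
Theorem \ref{thm:cone} applies, and by symmetry we may assume that $G(\omega)\subseteq V_+$.

Let $q\in\Delta_+$. By Theorem \ref{thm:cone} and Lemma \ref{lem:geom} there is a $k\in G(\omega)$ with $(q+k)^2<-c$. Hence there are balls $\Delta_q$ and $K$, centred at $q$ and $k$, with $E(\Delta_q+K)=0$. Choose $B$ with transfer in $K$ and $\omega(B^*B)>0$, and put $z_q=\Phi(B^*B)$. Then $\zeta(z_q)>0$, and $z_qE(\Delta_q)=0$ by Lemma \ref{lem:add}.

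Finitely many of the balls $\Delta_q$ cover $\Delta_+$. The product $z$ of the corresponding $z_q$ satisfies $\zeta(z)>0$ and $zE(\Delta_+)=0$. The kernel projection of $z$ lies in $\fZ$ and dominates $E(\Delta_+)$, so $zZ(\Delta_+)=0$. This contradicts $\zeta(zZ(\Delta_+))>0$.

\step{2}{Construct $J$.}

We first observe that
\begin{equation}
\label{eq:nozero}
\text{every $\fM_\CC$-invariant subspace of $\Ran E(\{0\})$ is zero.}
\end{equation}
Indeed, by Lemma \ref{lem:bounded} all commutators of local operators vanish on such a subspace, so it lies in $\Ran\Qcl$. Since $Q_+Q_-$ is central and $Q_+Q_-\leq E(\{0\})$, we get $Q_+Q_-=0$. By Step 1, $Q_++Q_-=I$. Put
$$J=i(Q_+-Q_-).$$
This operator lies in $\fZ$ and commutes with $\kappa$, so it belongs to the centre of $\fM$. It is anti self-adjoint and unitary and commutes with $U$. As $Q_\pm\leq E(V_\pm)$, it is an imaginary unit and $\supp E\subseteq V_+\cup V_-$. In particular $M^2\geq0$.

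\step{3}{Show that $J$ is unique.}

Let $J'$ be another imaginary unit. Then $J-J'$ vanishes on the closure of the range of $|T_0|$, which is $\Ran E(\RR^d\setminus\{0\})$. Since $J-J'$ is anti self-adjoint, its range lies in $\Ran E(\{0\})$. This range is $\fM_\CC$-invariant, so it is zero by \eqref{eq:nozero}.
\end{proof}

With Lorentz covariance, the lower bound on the mass follows from a much weaker assumption.

\begin{thm}
\label{thm:gap}
Let a local system be primary, Poincar\'e covariant and noncommutative at infinity. Then either $\sigma_S(M^2)=\RR$, or $M^2\geq0$ and the system has a unique imaginary unit.
\end{thm}

\begin{proof}
The self-adjoint elements of the centre of $\fM$ are real scalars, so this centre is isomorphic to $\RR$ or $\CC$. Hence $\fZ$ has either one minimal projection, or two which are exchanged by $\kappa$. They are fixed by the Poincar\'e group, since it is connected.

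As in Step 1 above, choose $\omega=\zeta\circ\Phi$ with $\omega(C^*C)>0$ for some commutator $C$. Let $Q$ be the minimal projection with $\zeta(Q)=1$, so that $\Phi(A)Q=\omega(A)Q$. Let $\Sigma$ be the support of the spectral measure $QE(\cdot)$. It is Lorentz invariant, and $\supp E=\Sigma\cup(-\Sigma)$. The set
$$\Gamma=\{k\in\RR^d:\Sigma+k\subseteq\Sigma\}$$
is a Lorentz invariant additive semigroup. If $B$ has transfer in $K$, $\omega(B^*B)>0$ and $0\neq\psi\in\Ran QE(\Delta)$, then $\alpha_x(B)\psi$ is a nonzero vector of $\Ran QE(\Delta+K)$ for some $x$. Therefore $G(\omega)\subseteq\Gamma$, and by Lemma \ref{lem:line} there is a nonzero $k\in\Gamma$.

Suppose that $k$ is spacelike. As $d\geq3$, its orbit is the whole hyperboloid $\{x:x^2=k^2\}$. This set is symmetric, and the sums of two of its points cover an open set. So $\Gamma=\RR^d$, whence $\Sigma=\RR^d$ and $\sigma_S(M^2)=\RR$.

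Otherwise we may assume, replacing $Q$ with $\kappa Q\kappa$ if necessary, that $k\in V_+$. Adding a non-collinear vector from its orbit, we may also assume that $k^2>0$. Suppose that there is a $q\in\Sigma\setminus V_+$. For each $n\geq1$ the numbers $(q+n\Lambda k)^2$ form an interval in $\sigma_S(M^2)$. It is unbounded below by Lemma \ref{lem:geom}, and it contains $(q+nk)^2$, which tends to $+\infty$ with $n$. So again $\sigma_S(M^2)=\RR$. In the remaining case $\Sigma\subseteq V_+$. Then $M^2\geq0$ and Theorem \ref{thm:exist} applies.
\end{proof}

\begin{cor}
Suppose that $M^2$ is bounded below. Then the restriction of the system to $(I-\Qcl)\cH$ has a unique imaginary unit. In particular, if the $U$-invariant vectors are cyclic, then the system is the direct sum of a commutative system and a system with an imaginary unit.
\end{cor}

\begin{proof}
The restriction is noncommutative at infinity. Apply Theorem \ref{thm:exist} and Lemma \ref{lem:Qcl}(ii).
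\end{proof}

\section{The imaginary unit as a local operator}
\label{sec:local}

Theorem \ref{thm:exist} produces $J$ at spacelike infinity. This leaves open the possibility that each $\fM(O)$ is only a real form of a complex algebra, so that physics in a bounded region would still be real or quaternionic. We now exclude this.

\begin{thm}
\label{thm:local}
Let $J$ be an imaginary unit of a local system, and let $O_0$ and $O$ be double cones with $\overline{O_0}\subset O$. The following statements hold:
\begin{enumerate}
\item[(i)] $J[A,B]\in\fM(O)$ for all $A,B\in\fM(O_0)$.
\item[(ii)] If the system is primary and $\fM(O_0)$ is noncommutative, then $J\in\fM(O)$, and $N(W)=I$ for every wedge $W$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $V$ be a bounded operator on $\cH_\CC$ which commutes with $\fM_\CC(O)$. Put $Y=Q_-VQ_+$, where $Q_\pm=\frac12(I\mp iJ)$. Then $Y$ also commutes with $\fM_\CC(O)$. Below, $C$ denotes an arbitrary commutator of two elements of $\fM_\CC(O_0)$.

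\step{1}{Show that $Y$ commutes with every translate of $\fM_\CC(O_0)$.}

Since $Q_\pm\leq E(V_\pm)$, both $U(x)Q_-$ and $Q_+U(-x)$ extend to bounded strongly continuous functions on $\RR^d+iV_-$ which are holomorphic in the interior. Hence so does $\alpha_x(Y)$. For $A\in\fM_\CC(O_0)$, the commutator $[\alpha_x(Y),A]$ vanishes for small $x$, because then $O_0-x\subseteq O$. By Theorem \ref{thm:tube} it vanishes for all $x$.

\step{2}{Show that $[V,J]\,\alpha_x(C)=0$ for all $x$.}

Let $\hat f$ have compact support $K$, and let $\cL$ be the range of $Y(f)^*$. Since $Y(f)^*=Q_+Y(f)^*Q_-$, it follows from \eqref{eq:transfer} that
$$\cL\subseteq\Ran E\big(V_+\cap(V_--K)\big),$$
and the set $V_+\cap(V_--K)$ is compact. By Step 1, $\cL$ is invariant under all translates of $\fM_\CC(O_0)$. Lemma \ref{lem:bounded} gives $\alpha_x(C)Y(f)^*=0$. Letting $f$ run through an approximate identity, we get $\alpha_x(C)Y^*=0$.

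The adjoint of a commutator is a commutator, so $Q_-VQ_+\alpha_x(C)=0$. Applying the above to $V^*$ gives $\alpha_x(C)Q_+VQ_-=0$, and these two factors commute by Step 1. The claim follows from
$$[V,J]=2i(Q_-VQ_+-Q_+VQ_-).$$

\step{3}{Prove {\rm(i)} and {\rm(ii)}.}

We have $[V,JC]=[V,J]C+J[V,C]=0$. By the double commutant theorem, $JC\in\fM_\CC(O)$. If $C$ commutes with $\kappa$, then so does $JC$. This proves (i).

Let $\cL_0$ be the closed span of the ranges of all the $\alpha_x(C)$. It is spanned by the vectors $U(x)CQ_\pm\psi$, and $CQ_\pm\psi\in\Ran E(V_\pm)$. By Theorem \ref{thm:tube}, the span does not change if $x$ is restricted to a nonempty open set. Given a local operator $A$, choose this open set so that $O_0+x$ is spacelike to the region of $A$. It follows that $\cL_0$ is invariant under $A$. It is also invariant under $\kappa$ and under the commutant of $\fM_\CC$. So its projection lies in the centre of $\fM$.

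Under the hypotheses of (ii), $\cL_0=\cH_\CC$. Step 2 then gives $[V,J]=0$, and so $J\in\fM(O)$. Choosing the open set so that $\overline{O_0}+x\subset W$, we obtain $N(W)=I$.
\end{proof}

\begin{cor}
In the setting of Theorem {\rm\ref{thm:local}(ii)}, the following statements hold:
\begin{enumerate}
\item[(i)] $J$ commutes with every bounded operator which commutes with some translate of $\fM(O)$, for instance with a charged field localized in a double cone or a wedge.
\item[(ii)] In every unital $*$-representation of $\bigcup_{O_1}\fM(O_1)$ on a real or quaternionic Hilbert space, the image of $J$ is an anti self-adjoint and unitary operator which commutes with the representation.
\item[(iii)] If $\fM$ is irreducible, then $\fM$ is the full commutant of $J$ in $\cB(\cH)$.
\end{enumerate}
\end{cor}

\begin{proof}
Since $\alpha_x(J)=J$, the operator $J$ lies in the centre of every $\fM(O+x)$, and it commutes with all local operators. This gives (i) and (ii). In (iii), Remark \ref{rem:complex} identifies $\fM$ with an irreducible weakly closed $*$-algebra on a complex Hilbert space which contains the complex scalars. Such an algebra consists of all bounded operators.
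\end{proof}

\section{The alternative for localizable systems}
\label{sec:alt}

We turn to systems which are not noncommutative at infinity. One may read $N(W)$ as the event that something with noncommuting observables is present in $W$. The aim is to show that if this event becomes impossible far away, then it cannot occur in two opposite wedges at once.

Let $n_1,n_2$ be as in \eqref{eq:null}, and put
$$H_l=\int p\cdot n_l\,dE(p),\qquad H_1H_2=\int(p\cdot n_1)(p\cdot n_2)\,dE(p).$$
With $p_\perp=(p_2,\dots,p_{d-1})$, a lower bound $-c$ for $M^2$ gives
\begin{equation}
\label{eq:H1H2}
(p\cdot n_1)(p\cdot n_2)=-p^2-|p_\perp|^2\leq c-|p_\perp|^2,\qquad p\in\supp E.
\end{equation}

\begin{lem}
\label{lem:mass}
Suppose that $M^2$ is bounded below. If a closed subspace $\cL\subseteq\cH_\CC$ is invariant under $e^{isH_1}$ and $e^{isH_2}$ for all $s\geq0$, then $\cL$ reduces $H_1H_2$.
\end{lem}

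\begin{proof}
Fix $\eta>0$ and let $w(a,b)=(a+i\eta)(b+i\eta)$ for $a,b\in\RR$. Then $|w|\geq\eta^2$. For $\mu>0$ we have
$$|w-\mu|\geq\min\{\mu/2,\eta\sqrt{2\mu}\},$$
as one sees from the real part if $ab\leq\mu/2$ and from the imaginary part otherwise. So $[0,\infty)$ lies in the resolvent set of the normal operator $w(H_1,H_2)$. Let $R_\eta(\mu)=(w(H_1,H_2)-\mu)^{-1}$.

Since $(H_l+i\eta)^{-1}=-i\int_0^\infty e^{is(H_l+i\eta)}\,ds$, the operator $R_\eta(0)$ leaves $\cL$ invariant. The set of $\mu\geq0$ for which $R_\eta(\mu)\cL\subseteq\cL$ is closed by continuity and open by the Neumann series, so it is $[0,\infty)$.

Fix $\mu>c$. By \eqref{eq:H1H2}, $|w-\mu|\geq\mu-c$ on the joint spectrum of $H_1$ and $H_2$. Hence $R_\eta(\mu)\to(H_1H_2-\mu)^{-1}$ strongly as $\eta\downarrow0$. The limit is self-adjoint and leaves $\cL$ invariant.
\end{proof}

\begin{thm}
\label{thm:wedge}
Suppose that $M^2$ is bounded below. If $W$ is a wedge with $\inf_{x}N(W+x)=0$, then $N(W)N(W')=0$.
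\end{thm}

\begin{proof}
We choose coordinates so that $W=W_R$, and write
$$N(s,t)=N(W+sn_1+tn_2),\qquad\cK=\Ran N(W)N(W').$$
The projections $N(s,t)$ decrease in $s$ and in $t$, and they commute with $H_1H_2$ by Lemma \ref{lem:mass}. Their supremum over $s,t>0$ is $N(W)$, because each element of $\fA_0(W)$ is localized in one of these wedges. The space $\cK$ reduces both $\fM_\CC(W)$ and $\fM_\CC(W')$. We must show that $\cK=\{0\}$.

\step{1}{Show that $L=\inf_tN(s,t)$ vanishes on $\cK$ for every $s>0$.}

The projection $L$ commutes with $H_2$ and with $H_1H_2$. On the spectral subspace where $H_2\neq0$, the operator $H_1$ is a Borel function of these two. So the projection $L_1=L\,E(\{p\cdot n_2\neq0\})$ commutes with $H_1$ and $H_2$. It is therefore dominated by every $N(s',t')$, and $L_1=0$ by hypothesis. By \eqref{eq:H1H2},
$$L\leq E(\{p:|p_\perp|^2\leq c\}).$$
Moreover $L\in\fM_\CC(W)$, so $\Ran L$ is invariant under $\fM_\CC(W')$. Apply Lemma \ref{lem:bounded} with $y$ along the $x_2$-axis, noting that $W'+ty=W'$. We find that the commutators of $\fA_0(W')$ vanish on $\Ran L$, i.e., $LN(W')=0$. The same argument applies to $\inf_sN(s,t)$ for $t>0$.

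\step{2}{Construct two positive operators $a_1,a_2\in\fM_\CC(W)$ which are injective on $\cK$.}

For smooth $X$ put $\delta_l(X)=\frac{d}{dr}\alpha_{rn_l}(X)|_{r=0}$. Let $g$ be a Schwartz function on $\RR$ which is positive on $(0,\infty)$ and zero elsewhere. The operator
$$Y=\iint g(s)g(t)N(s,t)\,ds\,dt\in\fM_\CC(W)$$
is smooth, and $\alpha_{rn_l}(Y)\leq Y$ for $r\geq0$. Hence $a_l=-\delta_l(Y)$ is a positive smooth element of $\fM_\CC(W)$.

Let $\xi\in\cK$ satisfy $a_2\xi=0$, and put $h_s(t)=\langle N(s,t)\xi,\xi\rangle$. Then
$$0=\langle a_2\xi,\xi\rangle=\int g(s)\Big(\int g'(t)h_s(t)\,dt\Big)ds=\int g(s)\Big(-\int g(t)\,dh_s(t)\Big)ds.$$
Each $h_s$ is nonincreasing. So for almost every $s>0$ it is constant on $(0,\infty)$, and by Step 1 the constant is $0$. By monotonicity, $N(s,t)\xi=0$ for all $s,t>0$. Thus $\xi=N(W)\xi=0$. The proof for $a_1$ is the same.

\step{3}{Show that, for all $B\in\fA_0(W')$,}
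\begin{equation}
\label{eq:key}
a_2\,\delta_1(B)+a_1\,\delta_2(B)=0.
\end{equation}

We compute on the dense space of smooth vectors for $U$. This space is preserved by $H_1$, $H_2$ and every smooth operator $X$, and on it $\delta_l(X)=i[H_l,X]$. Since $Y$ commutes with $H_1H_2$,
$$0=H_1[H_2,Y]+[H_1,Y]H_2=i(H_1a_2+a_1H_2).$$
By locality, $B$ and $\delta_l(B)$ commute with $a_1$ and $a_2$. Taking the commutator of the last expression with $B$ gives \eqref{eq:key}.

\step{4}{Show that $\fM_\CC(W')$ is commutative on $\cK$.}

In this step all operators are restricted to $\cK$. The operator $\gamma=a_1+a_2$ is injective and dominates $a_1$. So there is a unique $b$ with $0\leq b\leq I$ and $a_1=\gamma^{1/2}b\gamma^{1/2}$. By uniqueness, $b$ commutes with the unitaries of $\fM_\CC(W')$, and hence with all of $\fM_\CC(W')$. Cancelling $\gamma^{1/2}$ on both sides of \eqref{eq:key}, we get
\begin{equation}
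\label{eq:key2}
(I-b)\,\delta_1(B)+b\,\delta_2(B)=0,\qquad B\in\fA_0(W').
\end{equation}

Fix $A,B\in\fA_0(W')$. For $0<\theta<1$ the vector $v_\theta=(1-\theta)n_1+\theta n_2$ is spacelike, and $B_r=\alpha_{-rv_\theta}(B)$ lies in $\fA_0(W')$ for $r\geq0$. By \eqref{eq:key2},
\begin{equation}
\label{eq:drift}
\frac{d}{dr}B_r=(\theta I-b)\big(\delta_1(B_r)-\delta_2(B_r)\big).
\end{equation}
Given $0<\varepsilon<1/2$, there is an $r$ such that $B_r$ commutes with $A$ for every $\theta\in[\varepsilon,1-\varepsilon]$. Let $\Pi$ be the spectral projection of $b$ for a subinterval of $[\varepsilon,1-\varepsilon]$ of length at most $\eta$, and take $\theta$ in this subinterval. By \eqref{eq:drift},
$$\|[A,B]\Pi\|=\|[A,(B-B_r)\Pi]\|\leq2r\eta\,\|A\|\,\|\delta_1(B)-\delta_2(B)\|.$$
The projections $\Pi$ for a partition of $[\varepsilon,1-\varepsilon]$ are orthogonal and commute with $[A,B]$, so the same bound holds for their sum. Letting $\eta\downarrow0$ and then $\varepsilon\downarrow0$, we find that $[A,B]$ vanishes on the spectral subspace of $b$ for $(0,1)$.

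Now let $\Pi$ be the projection onto the kernel of $b$. By \eqref{eq:key2}, $\delta_1(X)\Pi=0$ for all $X\in\fA_0(W')$. By \eqref{eq:key} and the injectivity of $a_1$, also $\delta_2(X)\Pi=0$. Hence $B_r\Pi=B\Pi$ for $\theta=1/2$ and all $r\geq0$, and so $[A,B]\Pi=0$. The kernel of $I-b$ is treated in the same way.

Thus every commutator of $\fA_0(W')$ vanishes on $\cK$. Since $\cK\subseteq\Ran N(W')$, this forces $\cK=\{0\}$.
\end{proof}

We can now put the pieces together.

\begin{thm}
\label{thm:main}
Let a local system on a real or quaternionic Hilbert space be primary and localizable. Suppose that $\fM$ is noncommutative and that $M^2$ is bounded below. Then exactly one of the following holds:
\begin{enumerate}
\item[(i)] The system has an imaginary unit $J$. In this case $J$ is unique and belongs to $\fM(O)$ for all sufficiently large $O$.
\item[(ii)] $N(W)N(W')=0$ for every wedge $W$. Equivalently,
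$$[A_1,A_2]\,[B_1,B_2]=0,\qquad A_1,A_2\in\fM(W),\quad B_1,B_2\in\fM(W').$$
\end{enumerate}
\end{thm}

\begin{proof}
Some $\fM(O_0)$ is noncommutative, so Theorem \ref{thm:local}(ii) shows that (i) and (ii) exclude each other. By Lemma \ref{lem:Qcl}, $\Qcl$ is $0$ or $I$. If $\Qcl=0$, then (i) holds by Theorems \ref{thm:exist} and \ref{thm:local}.

Suppose that $\Qcl=I$. Let $W$ be a wedge, and let $\xi_n$ be as in the definition of localizability. Choose a spacelike $v$ with $W+rv\subseteq W$ for $r\geq0$. For a commutator $C$ of elements of $\fA_0(W)$,
$$\sum_n\|C\xi_n\|^2=\sum_n\|\alpha_{rv}(C)\xi_n\|^2\to0\quad\text{as }r\to\infty.$$
Hence $N(W)\xi_n=0$ for all $n$, and $N(W)\neq I$. The projection $\inf_xN(W+x)$ belongs to $\fM$. It commutes with every local operator, since each double cone is spacelike to $W+rv$ for large $r$. As the system is primary, this projection is $0$. Theorem \ref{thm:wedge} now gives (ii).
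\end{proof}

\begin{cor}
\label{cor:bell}
Let a local system be primary and localizable, with $M^2$ bounded below. Suppose that there are self-adjoint contractions $A_1,A_2\in\fM(W)$ and $B_1,B_2\in\fM(W')$ which violate the Bell--CHSH inequality, i.e.,
$$\|A_1(B_1+B_2)+A_2(B_1-B_2)\|>2.$$
Then the system has a unique imaginary unit, and this unit is a local operator.
\end{cor}

\begin{proof}
If $A_1$ and $A_2$ commute, their joint spectral resolution shows that the norm is at most $2$. The same is true if $B_1$ and $B_2$ commute. So $\fM$ is noncommutative. In case (ii) of Theorem \ref{thm:main}, the first pair commutes on $\Ran(I-N(W))$ and the second on $\Ran N(W)$. Hence case (i) holds.
\end{proof}

\begin{rem}
Localizability was used only to show that $N(W)\neq I$ when $\Qcl=I$. We do not know whether it can be dropped from Theorem \ref{thm:main}. We also do not claim that every system in case (ii) is built from the Dirac equation.
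\end{rem}

\section{Local systems which are not complex}
\label{sec:examples}

In this section we construct local systems on quaternionic Hilbert spaces with $\fM=\cB(\cH)$. Only real scalars in $\cB(\cH)$ commute with $\cB(\cH)$, so these systems are primary and admit no complex structure at all.

Choose anticommuting real $n\times n$ matrices $\gamma_1,\dots,\gamma_{d-1},\beta$ such that the $\gamma_l$ are symmetric with square $I$, and $\beta$ is antisymmetric with square $-I$. Any real module over the corresponding Clifford algebra provides them. On $\fh=L^2(\RR^{d-1},\HH^n)$, the operator
$$T_0=\gamma_1\partial_1+\dots+\gamma_{d-1}\partial_{d-1}+m\beta,\qquad m\geq0,$$
is right linear and anti self-adjoint. Together with the spatial translations it generates a representation $u$ of $\RR^d$ with squared mass $m^2I$. This is the Dirac equation with real coefficients. Its spinor representation is generated by the real matrices $\gamma_l$ and $\gamma_k\gamma_l$, so the usual unitary action of the Poincar\'e group (see, e.g., \cite{Thaller}) is right linear.

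For a double cone $O$, let $\fh(O)$ be the closed span of the vectors
$$\int e^{tT_0}f(t,\cdot)\,dt,\qquad f\in C_c^\infty(O,\HH^n).$$
These subspaces are Poincar\'e covariant and their union is dense. Since solutions propagate with speed at most one, $\fh(O_1)\perp\fh(O_2)$ when $O_1$ and $O_2$ are spacelike separated.

\begin{thm}
\label{thm:dirac}
There is a localizable Poincar\'e covariant local system on a quaternionic Hilbert space with $\fM=\cB(\cH)$ and $M^2=m^2I$. It satisfies case {\rm(ii)} of Theorem {\rm\ref{thm:main}}.
\end{thm}

\begin{proof}
Take $\cH=\fh$, $U=u$ and $\fM(O)=\cB(\fh(O))+\RR I$, where operators on $\fh(O)$ are extended by zero. Locality follows from the orthogonality of the subspaces, and $\fM=\cB(\fh)$ from the density of their union. A unit vector in $\fh(O)$ with $\overline O\subset W'$ gives an invariant state on $\fM(W)$. As there is no imaginary unit, case (ii) holds.
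\end{proof}

Thus Theorem \ref{thm:exist} fails without noncommutativity at infinity. Second quantization with an empty Dirac sea shows that the other two hypotheses are also needed.

\begin{thm}
\label{thm:fock}
There are local systems on quaternionic Hilbert spaces which are localizable and noncommutative at infinity, have $\fM=\cB(\cH)$ and $N(W)=I$ for all wedges $W$, and satisfy either of the following:
\begin{enumerate}
\item[(i)] $d\geq3$ is arbitrary, the system is Poincar\'e covariant, and $\sigma_S(M^2)=\RR$.
\item[(ii)] $d=2$ and $M^2=0$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $e_1,e_2$ be anticommuting imaginary units of $\HH$. Regard $\fh$ as a complex Hilbert space through right multiplication by $e_1$. Right multiplication by $e_2$ is then an antiunitary operator with square $-I$, which commutes with the Poincar\'e group and preserves each $\fh(O)$. Let $\Theta$ be its second quantization on the antisymmetric Fock space over $\fh$, and let $\cH$ be the subspace of odd particle number. On $\cH$ we have $\Theta^2=-I$. So $\cH$ is a quaternionic Hilbert space, whose right linear operators are the complex linear ones which commute with $\Theta$. Let $U$ be the second quantization of $u$.

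Let $\cN(O)$ be the complex von Neumann algebra on $\cH$ generated by the products of two creation or annihilation operators of vectors in $\fh(O)$. It is invariant under conjugation by $\Theta$. Let $\fM(O)$ be the set of its elements which commute with $\Theta$, so that $\cN(O)$ is the complex span of $\fM(O)$. Even operators belonging to orthogonal subspaces commute, so we obtain a Poincar\'e covariant local system. The even operators act irreducibly on $\cH$, whence $\fM=\cB(\cH)$. A one-particle vector from $\fh(O)$ with $\overline O\subset W'$ induces the Fock vacuum state on $\fM(W)$, so the system is localizable.

Take orthonormal vectors $f_1,f_2,f_3\in\fh(O)$ and put $c_l=a(f_l)+a(f_l)^*$. Then $c_1c_2$ and $c_2c_3$ are anticommuting unitaries in $\cN(O)$ with norm continuous orbits. Their commutator is twice a unitary, and it is a complex linear combination of commutators of elements of $\fM(O)$ with norm continuous orbits. Hence $\Qcl=0$, and $N(W)=I$ for all $W$.

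For $d\geq3$, Theorem \ref{thm:gap} gives $\sigma_S(M^2)=\RR$, since there is no imaginary unit. For $d=2$, carry out the same construction with $n=1$ and $T_0=\partial_1$. The spectrum of $u$ is then a null line, and so is the spectrum of $U$. Thus $M^2=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Adler} S. L. Adler, \emph{Quaternionic Quantum Mechanics and Quantum Fields}, Oxford University Press, 1995.

\bibitem{ACK} D. Alpay, F. Colombo and D. P. Kimsey, \emph{The spectral theorem for quaternionic unbounded normal operators based on the $S$-spectrum}, J. Math. Phys. {\bf57} (2016), 023503.

\bibitem{AV} I. Aref'eva and I. Volovich, \emph{Real quantum field theory, $J$-quantization, and Standard Model}, arXiv:2607.20304.

\bibitem{BvN} G. Birkhoff and J. von Neumann, \emph{The logic of quantum mechanics}, Ann. of Math. {\bf37} (1936), 823--843.

\bibitem{Bo67} H.-J. Borchers, \emph{A remark on a theorem of B. Misra}, Comm. Math. Phys. {\bf4} (1967), 315--323.

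\bibitem{Bo92} H.-J. Borchers, \emph{The CPT-theorem in two-dimensional theories of local observables}, Comm. Math. Phys. {\bf143} (1992), 315--332.

\bibitem{BoBook} H.-J. Borchers, \emph{Translation Group and Particle Representations in Quantum Field Theory}, Springer, 1996.

\bibitem{BB} H.-J. Borchers and D. Buchholz, \emph{The energy-momentum spectrum in local field theories with broken Lorentz-symmetry}, Comm. Math. Phys. {\bf97} (1985), 169--185.

\bibitem{BHS} H.-J. Borchers, R. Haag and B. Schroer, \emph{The vacuum state in quantum field theory}, Nuovo Cimento {\bf29} (1963), 148--162.

\bibitem{BR} O. Bratteli and D. W. Robinson, \emph{Operator Algebras and Quantum Statistical Mechanics 1}, 2nd ed., Springer, 1987.

\bibitem{BF} D. Buchholz and K. Fredenhagen, \emph{Locality and the structure of particle states}, Comm. Math. Phys. {\bf84} (1982), 1--54.

\bibitem{Cas} D. P. L. Castrigiano, \emph{Dirac and Weyl fermions -- the only causal systems}, arXiv:1711.06556.

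\bibitem{FJSS} D. Finkelstein, J. M. Jauch, S. Schiminovich and D. Speiser, \emph{Foundations of quaternion quantum mechanics}, J. Math. Phys. {\bf3} (1962), 207--220.

\bibitem{Florig} M. Florig, \emph{On Borchers' theorem}, J. Math. Phys. {\bf39} (1998), 3242--3244.

\bibitem{Gantner} J. Gantner, \emph{On the equivalence of complex and quaternionic quantum mechanics}, Quantum Stud. Math. Found. {\bf5} (2018), 357--390.

\bibitem{GMP} R. Ghiloni, V. Moretti and A. Perotti, \emph{Continuous slice functional calculus in quaternionic Hilbert spaces}, Rev. Math. Phys. {\bf25} (2013), 1350006.

\bibitem{Haag} R. Haag, \emph{Local Quantum Physics}, 2nd ed., Springer, 1996.

\bibitem{Heg} G. C. Hegerfeldt, \emph{Remark on causality and particle localization}, Phys. Rev. D {\bf10} (1974), 3320--3321.

\bibitem{MO1} V. Moretti and M. Oppio, \emph{Quantum theory in real Hilbert space: How the complex Hilbert space structure emerges from Poincar\'e symmetry}, Rev. Math. Phys. {\bf29} (2017), 1750021.

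\bibitem{MO2} V. Moretti and M. Oppio, \emph{Quantum theory in quaternionic Hilbert space: How Poincar\'e symmetry reduces the theory to the standard complex one}, Rev. Math. Phys. {\bf31} (2019), 1950013.

\bibitem{SW} R. F. Streater and A. S. Wightman, \emph{PCT, Spin and Statistics, and All That}, Benjamin, 1964.

\bibitem{St} E. C. G. Stueckelberg, \emph{Quantum theory in real Hilbert space}, Helv. Phys. Acta {\bf33} (1960), 727--752.

\bibitem{Thaller} B. Thaller, \emph{The Dirac Equation}, Springer, 1992.

\end{thebibliography}

\end{document}
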